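\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ex}{ex}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bounded solutions with random data]{Bounded solutions of Hodge systems\\ with random data of critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
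We give a necessary and sufficient condition for $\dv U=f$, $\curl U=f$ and the general Hodge system $dU=f$ to have a bounded solution on $\TT^n$, when $f$ is a Gaussian series whose coefficients have comparable size within each dyadic shell. Let $U$ be a $k$-form, and let $\sigma_j^2$ be the energy of the linear solution in the $j$-th shell. The condition is that $\sqrt j\,\sigma_j$ be bounded and that
\[
\sum\sigma_j^{4/3}<\infty\ \ (k=1),\qquad \sum\sigma_j^2\log j<\infty\ \ (k=2),\qquad \sum\sigma_j^2<\infty\ \ (k\ge3).
\]
In every case it is strictly weaker than the condition for the linear solution to be bounded. In particular, if $n\ge4$ and $\sigma_j$ is nonincreasing, then almost surely $\dv U=f$ has a continuous solution as soon as it has one in $L^2$. Sufficiency extends to every system invariant under a first order operator with cocanceling adjoint.
\end{abstract}
\maketitle
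\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and statement of the main results}

The model for the problems treated here is the divergence equation on $\TT^n=\RR^n/\ZZ^n$, $n\ge2$,
\begin{equation}\label{eq:div}
\dv U=f,\qquad U\in L^\infty(\TT^n,\RR^n).
\end{equation}
If $f\in L^n$ has zero mean, the linear solution $\nabla\Delta^{-1}f$ lies in every $L^p$ with $p<\infty$, but need not be bounded. Bourgain and Brezis \cite{BB03} recovered the endpoint with another solution, which cannot depend linearly on $f$. Tadmor \cite{Ta16} constructed such solutions as hierarchical sums of minimizers. The space $G$ of all $f$ for which \eqref{eq:div} is solvable is, however, much larger than $L^n$. Meyer \cite{Me01} proposed it as a model for oscillating patterns, and conditions on the size or smoothness of $f$ miss most of its oscillatory members.

A second classical theorem fails only at $p=\infty$. If the Fourier coefficients of $f\in H^{-1}$ are randomized, then by the Paley--Zygmund theorem $\nabla\Delta^{-1}f$ almost surely lies in every $L^p$ with $p<\infty$, but again need not be bounded \cite{Ka85}. We determine how far the freedom in the choice of $U$ repairs this endpoint. Unlike the Bourgain--Brezis theorem, the answer changes with the dimension.

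Write $e(t)=e^{2\pi it}$ and $\Gamma_j=\{\xi\in\ZZ^n:2^{j-1}\le|\xi|_\infty<2^j\}$ for $j\ge1$. Given a Euclidean space $\mathsf F$ and a bounded sequence $\sigma_j\ge0$, consider the random distribution
\begin{equation}\label{eq:W}
W=\sum_{j\ge1}W_j,\qquad W_j(x)=\sigma_j2^{-jn/2}\sum_{\xi\in\Gamma_j}g_\xi\,e(\xi\cdot x).
\end{equation}
The $g_\xi$ are standard complex Gaussian vectors in $\mathsf F\otimes\mathbb C$, independent apart from the relation $g_{-\xi}=\overline{g_\xi}$. Set
\[
[\sigma]_k=\sup_j\sqrt j\,\sigma_j+
\begin{cases}
\big(\sum_j\sigma_j^{4/3}\big)^{3/4},&k=1,\\[2pt]
\big(\sum_j\sigma_j^2\log(1+j)\big)^{1/2},&k=2,\\[2pt]
\big(\sum_j\sigma_j^2\big)^{1/2},&k\ge3.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $1\le k\le n-1$, $\mathsf F=\Lambda^k\RR^n$ and $f=dW$. With constants depending only on $n$,
\begin{equation}\label{eq:main}
\EE\inf\{\|U\|_{L^\infty}:dU=f\}\approx[\sigma]_k .
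\end{equation}
Almost surely, $dU=f$ has a bounded solution if and only if $[\sigma]_k<\infty$. Almost surely, it has a continuous solution if and only if, in addition, $\sqrt j\,\sigma_j\to0$.
\end{thm}

The existence part is a case of a more general result. Let $B=\sum_iB_i\partial_i$, where $B_i:\mathsf E\to\mathsf F$ are linear maps between Euclidean spaces, and put
\[
X_\alpha(\omega)=(\omega\cdot B_i\alpha)_{i=1}^n\in\RR^n,\qquad\alpha\in\mathsf E,\ \omega\in\mathsf F .
\]
The \emph{index} of $B$ is the least rank of the map $\alpha\mapsto X_\alpha(\omega)$ over all $\omega\ne0$. It is positive exactly when $B^*$ is cocanceling in the sense of \cite{VS13}.

\begin{thm}\label{thm:general}
Let $\LL$ be a differential operator with constant coefficients such that $\LL B=0$, where $B$ has index at least $k\ge1$. Then
\[
\EE\inf\{\|U\|_{L^\infty}:\LL U=\LL W\}\le C_B[\sigma]_k .
\]
If $[\sigma]_k<\infty$ and $\sqrt j\,\sigma_j\to0$, there is almost surely a continuous solution $U=\sum_i\mathbf u_i$. Each $\mathbf u_i$ is a trigonometric polynomial obtained from a finite dimensional convex minimization, and $\EE\|\mathbf u_i\|_{L^\infty}\le C_B2^{-i}[\sigma]_k$.
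\end{thm}

\begin{rem}[The linear solution]\label{rem:linear}
By the Dudley--Fernique criterion \cite{MP81}, the Hodge solution of $dU=f$ is almost surely bounded exactly when the Salem--Zygmund sum
\[
\sum_jj^{-1/2}\Big(\sum_{i\ge j}\sigma_i^2\Big)^{1/2}
\]
is finite. For $\sigma_j=j^{-\theta}$ this means $\theta>1$. Theorem \ref{thm:main} requires $\theta>3/4$ when $k=1$, and $\theta>1/2$ when $k\ge2$.
\end{rem}

\begin{rem}[Scale invariant data]\label{rem:flat}
Let $\sigma_j=1$ for $2^j\le N$ and $\sigma_j=0$ otherwise, so that $W$ is a truncated log-correlated field. The Hodge solution has maximum of order $\log N$. The best solution has maximum of order
\[
(\log N)^{3/4}\ \ (k=1),\qquad(\log N\log\log N)^{1/2}\ \ (k=2),\qquad(\log N)^{1/2}\ \ (k\ge3).
\]
\end{rem}

\begin{rem}[On the hypotheses]
The upper bounds persist if the coefficients in \eqref{eq:W} are decreased individually. The lower bound uses that they fill the shells. We prove it for Hodge systems only.
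\end{rem}

The deterministic theory covers potentials in critical Sobolev spaces \cite{BB07,BRWY19,Ar26,DDSWY26} and, for \eqref{eq:div}, data in weak $L^n$ and Morrey spaces \cite{CDT24}. In the Hilbert scale it requires $W\in H^{n/2}$, whereas our $W$ need not lie in $H^\eps$ for any $\eps>0$. On the random side, the case $n=2$ of Remark \ref{rem:flat} is the Gaussian form of the matching theorem of Leighton and Shor \cite{LS89}; see also \cite{Tal21,DW23}. Cheng, Otto and Palmieri \cite{COP26} recently proved the existence of a limiting constant for the corresponding planar isoperimetric ratio. These works concern white noise in the plane. We know of no earlier solvability criterion for general $\sigma$, or for other dimensions and degrees.

The proof draws on several known ideas. The telescoping of $L^1$ norms along a martingale or the heat flow comes from \cite{ASW21,St22}. First order constraints are converted into divergence free fields as in \cite{AR20}, and these are decomposed into curves in the spirit of \cite{Sm93}. The chaining follows Talagrand's ellipsoid method \cite{Tal21}, and large deviations are controlled by the circulation inequality of \cite{BBM04}. The main new step is a splitting of the noise into frequency cones adapted to the test field. It allows curves to detect the index $k$, and so avoids the coarea formula, which is unavailable in intermediate degrees.

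Sections \ref{sec:div} and \ref{sec:curl} treat the divergence and the curl. Theorem \ref{thm:general} is proved in Section \ref{sec:upper}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:lower}. Estimates for Gaussian fields along Lipschitz graphs are collected in Section \ref{sec:app}.

We use three standard facts about a seminorm $\NN$ of a Gaussian series, where $\NN$ is a countable supremum of linear functionals \cite[Chapters 3 and 4]{LT91}.
\begin{itemize}
\item[(G1)] $\EE\NN$ does not increase when the coefficients are decreased in modulus.
\item[(G2)] If $\NN<\infty$ with positive probability, then $\EE\NN<\infty$. The mean, median and $L^2$ norm of $\NN$ are comparable.
\item[(G3)] If $\NN$ is an $\ell$-Lipschitz function of the underlying standard real Gaussians, then $\PP(\NN>\EE\NN+t)\le e^{-t^2/2\ell^2}$.
\end{itemize}

\section{Bounded solutions of $\dv U=f$ with random $f$}\label{sec:div}

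Vector fields are identified with $(n-1)$-forms, so \eqref{eq:div} is the case $k=n-1$. Let
\[
f=\sum_{\xi\ne0}c_\xi g_\xi e(\xi\cdot x),\qquad c_\xi=c_{-\xi}\approx\sigma_j2^{j(1-n/2)}\quad\text{for }\xi\in\Gamma_j,
\]
with scalar Gaussians $g_\xi$. These coefficients are comparable with those of $\dv W$, so by (G1) Theorem \ref{thm:main} applies. Assume for simplicity that $\sigma_j$ is nonincreasing. Then $\sum\sigma_j^2<\infty$ implies $\sqrt j\,\sigma_j\to0$, and bounded and continuous solvability are almost surely equivalent. There are three cases.

\medskip\noindent{\bf \#1. The case $n=2$.} The criterion is $\sum\sigma_j^{4/3}<\infty$. Thus white noise damped by the multiplier $\log^{-\theta}(2+|\xi|)$ belongs to $G$ exactly when $\theta>3/4$.

\medskip\noindent{\bf \#2. The case $n=3$.} The criterion is $\sum c_\xi^2|\xi|^{-2}\log\log(9+|\xi|)<\infty$.

\medskip\noindent{\bf \#3. The case $n\ge4$.} Here the Paley--Zygmund theorem extends to $p=\infty$ without loss.

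\begin{cor}
Let $n\ge4$ and let $\sigma_j$ be nonincreasing. Almost surely, $f$ is the divergence of a continuous vector field if and only if $f\in H^{-1}(\TT^n)$.
\end{cor}

\begin{rem}[Random signs]
Rademacher averages are dominated by Gaussian ones \cite[Chapter 4]{LT91}. Hence, if a real distribution $f$ of zero mean satisfies $|\widehat f(\xi)|\le\sigma_j2^{j(1-n/2)}$ on $\Gamma_j$ with $[\sigma]_{n-1}<\infty$, then $\sum\pm\widehat f(\xi)e(\xi\cdot x)\in G$ for almost every even choice of signs.
\end{rem}

\section{Bounded solutions of $\curl U=f$ and of related systems}\label{sec:curl}

On $\TT^3$ the curl is the case $k=1$ and the divergence is the case $k=2$. The two equations have the same critical exponent for data in Lebesgue spaces, but random data separate them.

\begin{cor}
Let $W$ be the vector field \eqref{eq:W} on $\TT^3$ with $\sigma_j=j^{-\theta}$. Almost surely, $\curl U=\curl W$ has a bounded solution if and only if $\theta>3/4$, while $\dv U=\dv W$ has one if and only if $\theta>1/2$.
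\end{cor}

For $\LL=d$ on $k$-forms we take $B=d$ on $(k-1)$-forms, so that $B_i\alpha=dx_i\wedge\alpha$. Suppose that the component $\omega_I$ is nonzero, and let $\alpha=dx_{I\setminus\{a\}}$ with $a\in I$. The $a$-th component of $X_\alpha(\omega)$ is $\pm\omega_I$, and its other components in $I$ vanish. So $B$ has index at least $k$, and Theorem \ref{thm:general} contains the existence part of Theorem \ref{thm:main}.

For the symmetric gradient, $X_\alpha(\omega)=\omega\alpha$ and the index is $1$. The linearized curvature equation therefore has bounded solutions when $[\sigma]_1<\infty$.

\section{Construction of bounded solutions of $\LL U=\LL W$}\label{sec:upper}

Constants in this section depend only on $B$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
\NN(W):=\inf\{\|U\|_\infty:\LL U=\LL W\}=\sup\{\langle W,T\rangle:T=\LL^*\psi,\ \|T\|_1\le1\},
\end{equation}
where $\psi$ runs over trigonometric polynomials. The infimum is attained when it is finite. Every such $T$ satisfies $B^*T=0$.

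Let $\mathcal K_i$ be convolution with the product de la Vall\'ee Poussin kernel, whose symbol is $1$ for $|\xi|_\infty\le2^i$ and $0$ for $|\xi|_\infty\ge2^{i+1}$. Applying $\mathcal K_i$ to a minimizer gives the following.
\begin{equation}\label{eq:VP}
\parbox{0.85\textwidth}{If $V$ is a trigonometric polynomial of degree at most $2^i$, then $\LL U=\LL V$ has a solution of degree at most $2^{i+1}$ with $\|U\|_\infty\le3^n\NN(V)$.}
\end{equation}

\subsection{A local estimate for one block of scales}\label{ss:block}
We may assume that $k\le3$ and $0<[\sigma]_k<\infty$. Replacing $\sigma_j$ by $\max_i2^{-|i-j|}\sigma_i$ changes $[\sigma]_k$ by a bounded factor. By (G1) and homogeneity we may therefore assume
\begin{equation}\label{eq:norm}
[\sigma]_k\le1,\qquad0<\sigma_j\le2\sigma_{j+1}.
\end{equation}
Fix a large integer $J_1=J_1(B)$ and let $J_{b+1}=J_b+\lceil10\log_2J_b\rceil$. For $b\ge3$ write
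\[
J=J_b,\quad\JJ=[J_b,J_{b+1})\cap\ZZ,\quad r=2^{-J_{b-1}},\quad N_j=2^jr,\quad\Sigma^2=\sum_{j\in\JJ}\sigma_j^2,
\]
and
\[
s=s_b=J^{-2}+\begin{cases}\sum_{j\in\JJ}\sigma_j^{4/3},&k=1,\\ \Sigma^2\log J,&k=2,\\ \Sigma^2,&k=3.\end{cases}
\]
For $j\in\JJ$ we have
\begin{equation}\label{eq:sizes}
J^9\le N_j\le J^{21},\quad\sigma_j\le J^{-1/2},\quad\#\JJ\lesssim\log J,\quad\Sigma^2\le s,\quad\textstyle\sum_bs_b\lesssim1 .
\end{equation}

The local estimate is stated on the dilated torus $\RR^n/r^{-1}\ZZ^n$. A \emph{block field}, scalar or $\mathsf F$-valued, is a sum $\sum_{j\in\JJ}w_j$ with
\[
w_j(x)=\sum_{\xi\in r\Gamma_j}c_\xi g_\xi e(\xi\cdot x),\qquad0\le c_\xi=c_{-\xi}\lesssim\sigma_j(r/N_j)^{n/2}.
\]
Fix a smooth $\chi\ge0$, supported in $[-1,1]^n$, whose integer translates sum to $1$. Let $Q=[-R,R]^n$, with $R=R(B)$ chosen in Section \ref{ss:graphs}. For a unit vector $\omega\in\mathsf F$ put
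\[
\ex(T)=|T|-\omega\cdot T=\tfrac12|T|\,\big|\omega-T/|T|\big|^2,\qquad\mathcal E_\omega(T)=\int_Q\big(s|T|+\ex(T)\big).
\]
Let $\NN_\omega(V)$ be the least constant such that
\[
\Big|\int\chi V\cdot T\Big|\le\NN_\omega(V)\,\mathcal E_\omega(T)\qquad\text{for all smooth periodic $T$ with $B^*T=0$.}
\]

\begin{prop}\label{prop:local}
For every $\mathsf F$-valued block field $V$, every unit vector $\omega$ and every $t>0$,
\[
\PP\big(\NN_\omega(V)>C+t\big)\le e^{-cJt^2}.
\]
\end{prop}

\subsection{From the local estimate to exact solutions}
We first show that the proposition implies the existence theorem.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $T$ be as in \eqref{eq:dual}. Put $t_b=4^{-J_b}$ and $T_b=e^{t_b\Delta}T$. Then $B^*T_b=0$, and $\|T_b\|_1$ is nondecreasing in $b$ and at most $1$. We have
\[
\sum_{j\in\JJ}\langle W_j,T\rangle=\langle V_b,T_{b+1}\rangle,\qquad V_b=e^{-t_{b+1}\Delta}\sum_{j\in\JJ}W_j .
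\]
The symbol of $e^{-t_{b+1}\Delta}$ is bounded on the frequencies involved. So $V_b(x_0+r\,\cdot)$ has the law of a block field for each of the $r^{-n}\le2^{nJ}$ points $x_0\in r\ZZ^n/\ZZ^n$.

Let $K$ be the supremum of $\NN_\omega(V_b(x_0+r\,\cdot))$ over all $b\ge3$, all $x_0$ and all $\omega$. If $|\omega-\omega'|\le1/J$, then $\mathcal E_{\omega'}\le2\mathcal E_\omega$. At the cost of a factor $2$ we may thus restrict $\omega$ to a net of $J^C$ points. Proposition \ref{prop:local} gives
\[
\PP(K>2C+2t)\le\sum_b2^{nJ_b}J_b^Ce^{-cJ_bt^2},
\]
and hence $\EE K\lesssim1$.

Summing the local estimates over $x_0$, with the best $\omega$ in each cube, we get
\[
|\langle V_b,T_{b+1}\rangle|\lesssim K\Big(s_b+\sum_{x_0}D(x_0)\Big),\qquad D(x_0)=\min_\omega\int_{x_0+rQ}\big(|T_{b+1}|-\omega\cdot T_{b+1}\big).
\]
Let $x\in x_0+r[0,1)^n$, and take for $\omega$ the direction of $e^{r^2\Delta}T_{b+1}(x)$. The heat kernel centered at $x$ is at least $cr^{-n}$ on $x_0+rQ$, so
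\[
r^{-n}D(x_0)\lesssim e^{r^2\Delta}|T_{b+1}|(x)-|e^{r^2\Delta}T_{b+1}(x)| .
\]
Integrate in $x$ and use $r^2+t_{b+1}\le t_{b-2}$. This gives $\sum_{x_0}D(x_0)\lesssim\|T_{b+1}\|_1-\|T_{b-2}\|_1$, which telescopes in $b$. Consequently
\[
\NN(W)\le CK+\sum_{j<J_3}\|W_j\|_\infty,
\]
and the right side has bounded expectation. This proves the first assertion.

For the second, return to the original sequence $\sigma$. Choose $0=j_0<j_1<\cdots$ such that $[\sigma\mathbf 1_{j>j_i}]_k\le2^{-i}[\sigma]_k$. Let $\mathbf u_i$ minimize $\|\mathbf u\|_\infty$ among trigonometric polynomials of degree at most $2^{j_i+1}$ satisfying
\[
\LL\mathbf u=\sum_{j_{i-1}<j\le j_i}\LL W_j .
\]
By \eqref{eq:VP} and the first assertion, $\EE\|\mathbf u_i\|_\infty\lesssim2^{-i}[\sigma]_k$. So $\sum\mathbf u_i$ almost surely converges uniformly to a solution.
\end{proof}

\subsection{Reduction to Lipschitz graphs}\label{ss:graphs}
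Fix a unit vector $\omega$. By compactness, the map $\alpha\mapsto X_\alpha(\omega)$ has a $k\times k$ minor bounded away from zero uniformly in $\omega$. Hence there are a set $I\subset\{1,\dots,n\}$ of size $k$ and vectors $\alpha_a$ with $|\alpha_a|\lesssim1$, $a\in I$, such that
\begin{equation}\label{eq:va}
v_a:=X_{\alpha_a}(\omega)\quad\text{satisfies}\quad(v_a)_{a'}=\delta_{aa'}\quad\text{for }a,a'\in I.
\end{equation}
Call a pair $(\alpha,a)$ \emph{admissible} if $|\alpha|\le C_1$ and the $a$-th component of $v=X_\alpha(\omega)$ is $1$. Any $\alpha$ equals $(\alpha+t\alpha_a)-t\alpha_a$ with $t=1-X_\alpha(\omega)_a$. Thus, for $C_1=C_1(B)$ large, the pairs $(\alpha_a,a)$ are admissible, and every unit vector in $\mathsf E$ is a combination of two admissible vectors with bounded coefficients.

An admissible pair determines coordinates
\[
x=yv+z,\qquad y\in\RR,\quad z\in\{x_a=0\}\simeq\RR^{n-1},
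\]
of bounded distortion, in which we measure lengths. Fix $\rho=\rho(B)$ so that $[-1,1]^n\subset\{|y|\le1,\ |z|\le\rho-1\}$. Then fix $R$ so that $Q$ contains the cylinder $\mathcal C=\{|y|<2,\ |z|<\rho\}$.

If $B^*T=0$, the field $X=X_\alpha(T)=(X^y,X^z)$ is divergence free. It satisfies
\begin{equation}\label{eq:X}
|X|\lesssim|T|,\qquad|X|-X^y\lesssim\ex(T),\qquad|T|\le2X^y+C\ex(T).
\end{equation}
Indeed, $X$ is linear in $T$ and equals $(1,0)$ at $T=\omega$. For $|T|=1$ this gives $|X-(1,0)|^2\lesssim\ex(T)$, and both $|X|-X^y$ and $1-2X^y$ are at most $4|X-(1,0)|^2$.

Let $\mathcal H(\lambda)$ be the set of $\lambda$-Lipschitz maps $h:[-2,2]\to\RR^{n-1}$ with $|h|\le\rho$. Write $\gamma_h$ for the graph $z=h(y)$.

\begin{lem}\label{lem:graphs}
Let $0<\lambda\le1$ and let $A$ be a smooth $1$-form supported in $[-1,1]^n$. Suppose that
\[
\Big|\int_\gamma A\Big|\le K_1|\gamma|\qquad\text{and}\qquad\Big|\int_{\gamma_h}A\Big|\le K_2\big(s+\|h'\|_2^2\big)
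\]
for all closed Lipschitz curves $\gamma$ in $\RR^n$ and all $h\in\mathcal H(\lambda)$. Then, for all smooth periodic $T$ with $B^*T=0$,
\[
\Big|\int A\cdot X\Big|\lesssim(K_1\lambda^{-2}+K_2)\,\mathcal E_\omega(T).
\]
\end{lem}

\begin{proof}
Let $\gamma$ be a piecewise smooth arc in $\overline{\mathcal C}$ which has endpoints on $\partial\mathcal C$ and meets the support of $A$. Parametrize it by arclength and put $\Theta=\int(1-\dot y)$. Then $2\le|\gamma|\le4+\Theta$. We claim that
\begin{equation}\label{eq:arc}
\Big|\int_\gamma A\Big|\lesssim(K_1\lambda^{-2}+K_2)(s|\gamma|+\Theta).
\end{equation}
If $\Theta\ge1/20$, close $\gamma$ by a path of bounded length in $\partial\mathcal C$, where $A=0$. The closed curve has length $O(\Theta)$, and \eqref{eq:arc} follows.

Suppose that $\Theta<1/20$. Since $|\dot z|^2\le2(1-\dot y)$, we have $\int|\dot z|\le(2|\gamma|\Theta)^{1/2}<1$. So $\gamma$ avoids the lateral boundary. Along $\gamma$ the coordinate $y$ increases by $|\gamma|-\Theta>0$, and hence $\gamma$ runs from $y=-2$ to $y=2$. Extend it by two rays with velocity $(1,0)$.

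Let $\mathcal O$ be the open set of times at which the uncentered maximal function of $1-\dot y$ exceeds $\lambda^2/8$. Then $|\mathcal O|\le16\Theta\lambda^{-2}$. On each component of $\mathcal O$ the mean of $1-\dot y$ is at most $\lambda^2/8$, because the endpoints are not in $\mathcal O$. Replace $\gamma$ on each component by its chord, traversed at constant speed.

The new curve has speed at most $1$, satisfies $\dot y\ge1-\lambda^2/8$ almost everywhere, and has the same $\int(1-\dot y)$. Over $[-2,2]$ it is therefore the graph of some $h\in\mathcal H(\lambda)$ with $\|h'\|_2^2\le\int|\dot z|^2/\dot y\le3\Theta$. It differs from $\gamma$ by closed loops of total length at most $2|\mathcal O|$. This proves \eqref{eq:arc}.

Now follow the flow of $X$ for a time $t_*$, and apply \eqref{eq:arc} to the visits of an orbit to $\mathcal C$. At most two visits are incomplete. Extending them to $\partial\mathcal C$ by segments causes an error bounded independently of $t_*$ and of the starting point. The flow preserves Lebesgue measure on the torus. Integrate over the starting point, divide by $t_*$ and let $t_*\to\infty$. We obtain
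\[
\Big|\int A\cdot X\Big|\lesssim(K_1\lambda^{-2}+K_2)\int_{\mathcal C}\big(s|X|+|X|-X^y\big),
\]
and \eqref{eq:X} finishes the proof.
\end{proof}

\subsection{Proof of the local estimate}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By (G3) it suffices to show that $\NN_\omega(V)$ is $O(J^{-1/2})$-Lipschitz in the Gaussians and has bounded mean.

\emph{The Lipschitz constant.} We use the circulation inequality of Bourgain, Brezis and Mironescu \cite{BBM04,VS04,BB07}. For a closed Lipschitz curve $\gamma$ in $\RR^n$ and a smooth compactly supported $1$-form $A$, it states that
\begin{equation}\label{eq:BBM}
\Big|\int_\gamma A\Big|\le C_n|\gamma|\,\|A\|_{W^{1,n}(\RR^n)} .
\end{equation}
Let $\phi$ be $\mathsf F$-valued with frequencies in $\bigcup_{j\in\JJ}r\Gamma_j$, and let $\|\phi\|_*$ be its $H^{n/2}$ norm on the dilated torus. The vectors $B_i\alpha$ span $\mathsf F$, since the index is positive. So $\chi\phi\cdot T$ is a sum of boundedly many terms $A\cdot X_\alpha(T)$, where $\alpha$ is admissible and $A$ is the image of $\chi\phi$ under a bounded constant matrix.

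As $H^{n/2}\subset W^{1,n}$, inequality \eqref{eq:BBM} gives $K_1\lesssim\|\phi\|_*$ for each such $A$. For $h\in\mathcal H(1)$, the Sobolev embedding in the variable $z$ and \eqref{eq:sizes} give
\[
\Big|\int_{\gamma_h}A\Big|\lesssim\int\sup_z|A(y,z)|\,dy\lesssim\|A\|_{H^{n/2-1/4}}\lesssim J^{-9/4}\|\phi\|_*\le s\|\phi\|_* .
\]
Lemma \ref{lem:graphs} with $\lambda=1$ yields $\NN_\omega(\phi)\lesssim\|\phi\|_*$. The Lipschitz bound follows, because $\NN_\omega$ is a seminorm and
\[
\|V\|_*^2\approx r^{-n}\sum_\xi|\xi|^nc_\xi^2|g_\xi|^2\lesssim J^{-1}\sum_\xi|g_\xi|^2 .
\]

\emph{The mean.} Split $\omega\cdot V=\sum_{a\in I}w^a$, where $w^a$ contains the frequencies $\xi$ for which $a$ is the first index in $I$ maximizing $|v_a\cdot\xi|$. Each $w^a$ is a scalar block field. Let $X_a^y$ be the component $X^y$ belonging to $(\alpha_a,a)$, and put $\Psi^2=|V|^2+\sum_a(w^a)^2$.

The expression $V\cdot T-\sum_aw^aX_a^y$ is linear in $T$ and vanishes at $T=\omega$. Its modulus is therefore at most a constant times
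\[
\Psi\,\big|T-|T|\omega\big|=\Psi\sqrt{2|T|\ex(T)}\le\Psi^2|T|+\ex(T).
\]
Using the last inequality of \eqref{eq:X}, we find
\[
\Big|\int\chi V\cdot T\Big|\lesssim\sum_{a\in I}\Big|\int\chi w^aX_a^y\Big|+\sum_{a\in I}\Big|\int\chi\Psi^2X_a^y\Big|+\Big(1+\sup_Q\Psi^2\Big)\mathcal E_\omega(T).
\]
Apply Lemma \ref{lem:graphs} with $\lambda=J^{-1/8}$ to the forms $\chi w^a\,dy$ and $\chi\Psi^2dy$, taking $K_1=\|A\|_\infty$. By Lemma \ref{lem:quad} below, $\EE\sup_Q\Psi^2\lesssim J^{-1}\log^3J$. So $\EE K_1\lesssim\lambda^2$ for both forms. We have $\EE K_2\lesssim1$ for the first form by Lemma \ref{lem:lin}, and for the second by Lemma \ref{lem:quad} and $\Sigma^2\le s$. Hence $\EE\NN_\omega(V)\lesssim1$.
\end{proof}

\section{Necessity: a hierarchical construction of test surfaces}\label{sec:lower}

Now let $\LL=d$ on $k$-forms. In proving the lower bound in \eqref{eq:main} we may assume, by (G1), that only finitely many $\sigma_j$ are nonzero. We may also discard components and frequencies of $W$. Write $x=(y,z,x'')$ with $y\in\TT^k$ and $z=x_{k+1}$.

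\begin{lem}\label{lem:easy}
$\EE\NN(W)\gtrsim\big(\sum_j\sigma_j^2\big)^{1/2}+\sup_j\sqrt j\,\sigma_j$.
\end{lem}

\begin{proof}
All solutions have the same coexact part as $W$, and its squared $L^2$ norm has mean $\approx\sum\sigma_j^2$. With (G2), this gives the first term.

For the second, keep only the component $w\,dy_1\wedge\dots\wedge dy_k$ and the frequencies $\pm\xi$ with $\xi\in[2^{j-1},2^j)^n$. By \eqref{eq:VP} and Bernstein's inequality, $\|\partial_zw\|_\infty\lesssim2^j\NN(W)$. By (G1) we may lower the coefficients of $\partial_zw$ to the common value $\sigma_j2^{j-jn/2}$. Its values at the $2^{(j-1)n}$ points of $2^{1-j}\ZZ^n/\ZZ^n$ are then independent Gaussians with standard deviation $\approx2^j\sigma_j$. Their largest modulus has mean $\approx2^j\sigma_j\sqrt j$.
\end{proof}

This settles $k\ge3$. For $k\le2$ we build a graph which follows the noise one scale at a time. Auxiliary Gaussians make its increments exactly independent.

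\begin{lem}\label{lem:surface}
Let $a_j(\mu)=a_j(-\mu)\ge0$ be given for finitely many $j$ and for $\mu\in\ZZ^k$ with $0<|\mu|_\infty\le2^{j-1}$. If
\[
\sum_\mu a_j(\mu)^2\lesssim4^{-j}\quad\text{for each }j,\qquad\sum_{j,\mu}|\mu|^2a_j(\mu)^2\lesssim1,
\]
then $\EE\NN(W)\gtrsim\sum_j\sigma_j2^{j(1-k/2)}\sum_\mu a_j(\mu)$.
\end{lem}

\begin{proof}
After multiplying the $a_j$ by a constant, we may assume $4\pi^2\sum|\mu|^2a_j(\mu)^2\le1/8$. Let $S_j=\{\eta\in\ZZ:2^{j-1}\le|\eta|<2^j\}$. Keep only the component $w\,dy_1\wedge\dots\wedge dy_k$ of $W$, and in $\Gamma_j$ only the frequencies with $\xi_{k+1}\in S_j$. On the slice $x''=0$ we then have $w=\sum_jw_j$, where
\[
w_j(y,z)=\theta_j\sum_{\eta\in S_j}\sum_{|\tau|_\infty<2^j}g_{\tau\eta}\,e(\tau\cdot y+\eta z),\qquad\theta_j\approx\sigma_j2^{-j(k+1)/2}.
\]
The $g_{\tau\eta}$ are standard complex Gaussians, independent apart from $g_{-\tau,-\eta}=\overline{g_{\tau\eta}}$. Complete them by independent variables to such a family indexed by all $\tau\in\ZZ^k$ and $\eta\ne0$. Let $\mathcal F_j$ be generated by those with $|\eta|<2^j$.

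For smooth $H:\TT^k\to\RR$, apply Stokes' theorem between the graphs of $H$ and $0$, with the solution $U$ from \eqref{eq:VP}. This gives
\begin{equation}\label{eq:stokes}
\int_{\TT^k}\big(w(y,H(y))-w(y,0)\big)\,dy\lesssim\NN(W)\big(1+\|\nabla H\|_2\big).
\end{equation}
We take $H=\sum_jh_j$, with partial sums $H_j$ and $H_0=0$, defined recursively. Let $\phi_\eta(\nu)$, $\eta\in S_j$, be the Fourier coefficients of $y\mapsto e(\eta H_{j-1}(y))$, and put
\[
h_j(y)=\sum_\mu a_j(\mu)\zeta_{j\mu}e(\mu\cdot y),\qquad\zeta_{j\mu}=2^{-j/2}\sum_{\eta\in S_j}i\sgn(\eta)\sum_{\tau\in\ZZ^k}g_{\tau\eta}\,\phi_\eta(\mu-\tau).
\]
Convolution with $\phi_\eta$ is unitary on $\ell^2(\ZZ^k)$, and $\#S_j=2^j$. So, conditionally on $\mathcal F_{j-1}$, the $\zeta_{j\mu}$ are standard complex Gaussians, independent apart from $\zeta_{j,-\mu}=\overline{\zeta_{j\mu}}$. Thus $h_j$ is a real Gaussian field independent of $\mathcal F_{j-1}$. In particular $\EE\|\nabla H_j\|_2^2\le1/8$ for all $j$.

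Fix $j$ and $y$, and condition on $\mathcal F_{j-1}$. The variable $Y=\sum_{l\ge j}h_l(y)$ has a deterministic variance $\varsigma_j^2\lesssim4^{-j}$, independent of $y$. It is jointly Gaussian with the $g_{\tau\eta}$, $\eta\in S_j$, and only $h_j$ contributes to the covariance. Gaussian integration by parts gives
\[
\EE\big[g_{\tau\eta}e(\eta Y)\,\big|\,\mathcal F_{j-1}\big]=2\pi|\eta|\,2^{-j/2}e^{-2\pi^2\eta^2\varsigma_j^2}\sum_\mu a_j(\mu)\overline{\phi_\eta(\mu-\tau)}\,e(-\mu\cdot y).
\]
Multiply by $\theta_je(\tau\cdot y+\eta H_{j-1}(y))$, sum, and integrate in $y$. The result is
\[
\EE\int w_j(y,H(y))\,dy=2\pi\theta_j2^{-j/2}\sum_{\eta\in S_j}|\eta|e^{-2\pi^2\eta^2\varsigma_j^2}\sum_\mu a_j(\mu)\,\EE\sum_{|\tau|_\infty<2^j}|\phi_\eta(\mu-\tau)|^2 .
\]
We have $\sum|\phi_\eta(\nu)|^2=1$ and $\sum|\nu|^2|\phi_\eta(\nu)|^2=\eta^2\|\nabla H_{j-1}\|_2^2$. The last sum over $\tau$ omits only terms with $|\mu-\tau|\ge2^{j-1}$. It is therefore at least $1-4\|\nabla H_{j-1}\|_2^2$, and its mean is at least $1/2$. Hence
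\[
\EE\int w_j(y,H(y))\,dy\gtrsim\theta_j2^{3j/2}\sum_\mu a_j(\mu).
\]
Take expectations in \eqref{eq:stokes}, and use the Cauchy--Schwarz inequality and (G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence statements follow from Theorem \ref{thm:general} and Section \ref{sec:curl}. In view of Lemma \ref{lem:easy}, the lower bound remains to be proved only for $k=1,2$.

Let $k=1$. For $\sigma_j>0$ put $\beta_j=\sigma_j^{2/3}(\sum_i\sigma_i^{4/3})^{-1/2}$ and $M_j=\lceil2^{j-1}\beta_j\rceil$. Take $a_j(\mu)=2^{-j}M_j^{-1/2}$ for $0<|\mu|\le M_j$, and zero otherwise. Then $\sum_\mu a_j^2=2\cdot4^{-j}$ and $\sum_\mu|\mu|^2a_j^2\lesssim\beta_j^2+4^{-j}$. Lemma \ref{lem:surface} gives
\[
\EE\NN(W)\gtrsim\sum_j\sigma_j\beta_j^{1/2}=\Big(\sum_j\sigma_j^{4/3}\Big)^{3/4}.
\]

Let $k=2$ and $S^2=\sum_{j\ge16}\sigma_j^2\log j$. By Lemma \ref{lem:easy} it suffices to prove $\EE\NN(W)\gtrsim S$ when $S>\sup\sqrt j\,\sigma_j$. For $j\ge16$ take $a_j(\mu)=S^{-1}\sigma_j|\mu|^{-2}$ for $2^jj^{-1/2}\le|\mu|\le2^{j-1}$, and zero otherwise. Then $\sum_\mu a_j^2\lesssim S^{-2}\sigma_j^2j4^{-j}\le4^{-j}$, and $\sum|\mu|^{-2}\approx\log j$ over this range. Lemma \ref{lem:surface} gives
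\[
\EE\NN(W)\gtrsim S^{-1}\sum_{j\ge16}\sigma_j^2\log j=S .
\]
This proves \eqref{eq:main}. If $[\sigma]_k=\infty$, then $\NN(W)=\infty$ almost surely, by (G2).

Finally, if a continuous solution exists, then $\NN(W-\mathcal K_iW)\to0$. This convergence is a tail event, so it has probability $0$ or $1$. In the latter case (G2) gives $\EE\NN(W-\mathcal K_iW)\to0$. By (G1) and Lemma \ref{lem:easy}, this forces $\sup_{j\ge i+2}\sqrt j\,\sigma_j\to0$.
\end{proof}

\section{An appendix on Gaussian fields along graphs}\label{sec:app}

We keep the notation of Sections \ref{ss:block} and \ref{ss:graphs}, with $\lambda=J^{-1/8}$, and use the coordinates of a pair $(\alpha_a,a)$. Then $\xi\cdot x=\tau y+\eta\cdot z$, where $\tau=\xi\cdot v_a$ and $\eta=(\xi_i)_{i\ne a}$. For fixed $\eta$, the variable $\tau$ runs over a translate of $r\ZZ$. So Parseval's identity is available on intervals of length $1/r$.

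\begin{lem}\label{lem:quad}
Every scalar block field $w$ satisfies
\[
\EE\sup_Qw^2\lesssim J^{-1}\log^3J,\qquad\EE\sup_{h\in\mathcal H(\lambda)}\int_{-2}^2w(y,h(y))^2\,dy\lesssim\Sigma^2 .
\]
\end{lem}

\begin{proof}
Put $S=\max_{j\in\JJ}\sigma_j^{-1}\sup_Q(|w_j|+N_j^{-1}|\nabla w_j|)$. The normalized fields in this expression have bounded variance, and their increments have standard deviation $O(N_j|x-x'|)$. Dudley's bound and (G3) give $\EE S^2\lesssim\log J$. With \eqref{eq:sizes}, this proves the first estimate.

Let $C_j(t)=\EE w_j(x)w_j(x+tv_a)=\sum_\xi c_\xi^2e(\tau t)$. Then $|C_j|\lesssim\sigma_j^2$. Parseval's identity for each of the $O((N_j/r)^{n-1})$ values of $\eta$, followed by the triangle inequality, gives $\|C_j\|_{L^2(-2,2)}\lesssim\sigma_j^2N_j^{-1/2}$.

For $i\le j$ in $\JJ$, divide $[-2,2]$ into intervals of equal length $\delta\approx J^{1/16}/N_j$. Replacing $h$ by one of its values on each interval changes $w_iw_j(y,h(y))$ by $O(S^2\sigma_i\sigma_jJ^{-1/16})$. It remains to bound the averages
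\[
Y(x)=\frac1\delta\int_0^\delta(w_iw_j-\EE w_iw_j)(x+tv_a)\,dt
\]
over segments in $\overline{\mathcal C}$. By Wick's formula,
\[
\Var Y(x)\le\frac2\delta\int_{-\delta}^\delta|C_iC_j|\lesssim\sigma_i^2\sigma_j^2J^{-1/32}.
\]
A Gaussian chaos of order two has exponential tails on the scale of its standard deviation. So the maximum of $|Y|$ over a $J^{-22}$-net has mean $O(\sigma_i\sigma_jJ^{-1/64}\log J)$. Between net points $Y$ varies by $O(S^2\sigma_i\sigma_j/J)$.

Summing over $i$ and $j$, the expected supremum is at most
\[
4\,\EE w(0)^2+CJ^{-1/64}\log J\,\Big(\sum_{j\in\JJ}\sigma_j\Big)^2\lesssim\Sigma^2 .\qedhere
\]
\end{proof}

The next lemma is an explicit form of Talagrand's ellipsoid theorem \cite{Tal21}, with the pointwise bounds that we need.

\begin{lem}\label{lem:nets}
There are sets $\mathcal H_m$ of Lipschitz maps on $[-2,2]$, with $\log\#\mathcal H_m\lesssim2^m$ whenever $2^m\ge J$, which have the following property. Every $h\in\mathcal H(\lambda)$ is a uniform limit of maps $h_m\in\mathcal H_m$ such that
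\[
|h_{m+1}-h_m|\lesssim2^{-m}u_m,\qquad|h_{m+1}'-h_m'|\lesssim u_m,\qquad|h_m'|+u_m\lesssim p .
\]
Here $u_m$ and $p$ are functions depending on $h$, and they satisfy
\[
J^{-1}\le p\lesssim\lambda,\qquad\|p\|_2^2+\sum_m\|u_m\|_2^2\lesssim s+\|h'\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\Pi_mh$ be the piecewise linear interpolant of $h$ on $2^m$ equal intervals. Write $(\Pi_mh)'=\sum_{l=0}^md_l$ as a sum of martingale differences. Let $q_m$ be the least integer power of $2$ with
\[
q_m\ge2^{-m}J^{-1}+\sum_l2^{-|l-m|/2}\|d_l\|_2 .
\]
Then $q_{m+1}\approx q_m\lesssim\lambda$ and $\sum q_m^2\lesssim J^{-2}+\|h'\|_2^2$.

For $l\le m$, round each coordinate of $d_l$ toward zero to a multiple of $4^{l-m}q_m$. For $l\ge1$ the result still has mean zero on the intervals of generation $l-1$. Round $h(-2)$ similarly to a multiple of $4^{-m}q_m$. Let $h_m$ have this initial value, and the sum of the rounded $d_l$ as its derivative. Then
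\[
|h_m'-(\Pi_mh)'|\lesssim q_m,\qquad|h_m-\Pi_mh|\lesssim\sum_{l\le m}2^{-l}4^{l-m}q_m\lesssim2^{-m}q_m .
\]
Also $|\Pi_{m+1}h-\Pi_mh|\lesssim2^{-m}|d_{m+1}|$ pointwise. The required bounds hold with
\[
u_m=|d_{m+1}|+q_m,\qquad p=\sup_m|(\Pi_mh)'|+\sup_mq_m,
\]
where Doob's inequality controls $\|p\|_2$.

Let $\mathcal H_m$ consist of all maps $h_m$ obtained in this way. The choices of $q_m$ and of the initial value number at most $e^{C(m+\log J)}$. Given $q_m$, the rounded $d_l$ is described by $O(2^l)$ integers with root mean square $O(8^{m-l})$. This leaves at most $\exp(C2^l(1+m-l))$ choices. The product over $l\le m$ is at most $\exp(C2^m)$.
\end{proof}

The index $k$ enters through the last lemma.

\begin{lem}\label{lem:lin}
Let $w$ be a scalar block field whose frequencies satisfy $|v_a\cdot\xi|\ge|v_{a'}\cdot\xi|$ for all $a'\in I$. Put $Z(h)=\int(\chi w)(y,h(y))\,dy$. Then
\[
\EE\sup_{h\in\mathcal H(\lambda)}\frac{|Z(h)|}{s+\|h'\|_2^2}\lesssim1 .
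\]
\end{lem}

\begin{proof}
Write $Z=\sum_jZ_j$ according to the shells. Fix $h$, and take $h_m$, $u_m$ and $p$ from Lemma \ref{lem:nets}. Set
\[
\beta^2=s+\|h'\|_2^2,\qquad\nu_m=\|u_m\|_2,\qquad\eps=\eps_{jm}=2^{-m}N_j .
\]
Let $P$ be the Hardy--Littlewood maximal function of $p$. On $[-2,2]$ we have $J^{-1}\le P\lesssim\lambda$ and $u_m\lesssim P$, and $\|P\|_2\lesssim\beta$. Define
\[
D_{jm}^2=2^m\Var\big(Z_j(h_{m+1})-Z_j(h_m)\big),\qquad D_m^2=\sum_{j\in\JJ}D_{jm}^2 .
\]

\emph{Step 1: the variances.} By \eqref{eq:va}, the quantity $\mu(\eta)=\max_{a'\in I\setminus\{a\}}|v_{a'}\cdot\xi|$ depends only on $\eta$. We set $\mu=0$ if $k=1$. Let $\operatorname{Av}$ denote the average over $\eta\in r\ZZ^{n-1}$ with $|\eta|_\infty\le N_j$. Then
\begin{equation}\label{eq:var}
D_{jm}^2\lesssim\frac{\sigma_j^2}{\eps}\operatorname{Av}\Big(r\sum_{|\tau|\ge\mu(\eta)}|\widehat{F_\eta}(-\tau)|^2\Big),
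\end{equation}
where $F_\eta=e(\eta\cdot h_m)G_\eta$ and
\[
G_\eta=\chi(y,h_{m+1})\,e\big(\eta\cdot(h_{m+1}-h_m)\big)-\chi(y,h_m).
\]
The function $G_\eta$ is supported in $[-1,1]$. By Lemma \ref{lem:nets}, $|G_\eta|\lesssim\min(1,\eps u_m)$ and $|G_\eta'|\lesssim N_ju_m$. Dropping the restriction on $\tau$ and using Parseval's identity, we get
\begin{equation}\label{eq:crude}
D_{jm}^2\lesssim\sigma_j^2\min(\eps\nu_m^2,\eps^{-1}).
\end{equation}

For $k\ge2$ we use the restriction. Put $\kappa=1$ if $k=2$, and $\kappa=3/2$ if $k=3$. By \eqref{eq:va}, for $t\ge1$ the proportion of $\eta$ with $\mu(\eta)\le t$ is $O((t/N_j)^{k-1})$. Since it is at most $1$, it is also $O((t/N_j)^\kappa)$. As $\kappa<2$, summing over dyadic ranges of $\mu$ gives
\begin{equation}\label{eq:cone}
\operatorname{Av}\min(1,t^2/\mu^2)\lesssim\min\big(1,(t/N_j)^\kappa\big),\qquad t\ge1 .
\end{equation}

If $|\tau|\ge\mu\ge1$, the mean of $|e(\tau t)-1|^2$ over $0<t<1/\mu$ is at least $1$. So for $\mu\ge1$ the expression in parentheses in \eqref{eq:var} is at most $\sup_{0<t<1/\mu}\|F_\eta(\cdot+t)-F_\eta\|_2^2$. Moreover,
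\[
|F_\eta(y+t)-F_\eta(y)|\lesssim|G_\eta(y+t)-G_\eta(y)|+|G_\eta(y)|\min\big(1,N_jtP(y)\big).
\]
That expression is therefore bounded by a constant times
\[
\eps^2\nu_m^2\min\Big(1,\frac{4^m}{\mu^2}\Big)+\int_{-1}^1\min(1,\eps u_m)^2\min\Big(1,\frac{N_j^2P^2}{\mu^2}\Big)\,dy .
\]
For $\mu<1$ the first term alone is a bound. Applying \eqref{eq:cone} with $t=2^m$ and $t=N_jP(y)$, we obtain
\begin{equation}\label{eq:fine}
D_{jm}^2\lesssim\sigma_j^2\nu_m^2\min(\eps,\eps^{1-\kappa})+\sigma_j^2R_{jm},\qquad R_{jm}=\int_{-1}^1\min(\eps P^2,\eps^{-1})P^\kappa\,dy .
\end{equation}
For fixed $j$, the numbers $\eps_{jm}$ form a geometric sequence. Hence
\begin{equation}\label{eq:R}
\sum_mR_{jm}\lesssim\int_{-1}^1P^{1+\kappa}\,dy\lesssim\lambda^{\kappa-1}\beta^2 .
\end{equation}

\emph{Step 2: summation.} We show that $\sum_mD_m\lesssim\beta^2$.

Let $k=1$ and put $\vartheta_{jm}=\eps_{jm}\sigma_j^{2/3}$. Estimate \eqref{eq:crude} reads
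\[
D_{jm}\lesssim\min\big(\sigma_j^{2/3}\nu_m\vartheta_{jm}^{1/2},\ \sigma_j^{4/3}\vartheta_{jm}^{-1/2}\big).
\]
The terms with $\vartheta_{jm}>1$ sum to $O(\sum_{j\in\JJ}\sigma_j^{4/3})=O(s)$. By \eqref{eq:norm}, $\vartheta_{j+1,m}\ge2^{1/3}\vartheta_{jm}$. So the matrix $\vartheta_{jm}^{1/2}\mathbf 1_{\vartheta_{jm}\le1}$ has bounded row and column sums. By Schur's test, the remaining terms sum to $O(\sqrt s\,\beta)$.

Let $k\ge2$ and $m_1=\lceil21\log_2J\rceil$. By \eqref{eq:crude}, $\sum_{m>m_1}D_m\lesssim\Sigma\beta$. If $k=2$, the Cauchy--Schwarz inequality, \eqref{eq:fine} and \eqref{eq:R} give
\[
\sum_{m\le m_1}D_m\lesssim\sqrt{m_1}\Big(\sum_{j,m}D_{jm}^2\Big)^{1/2}\lesssim\sqrt{\log J}\,\Sigma\beta\le\sqrt s\,\beta .
\]
If $k=3$, we use Schur's test for the first term of \eqref{eq:fine} and the Cauchy--Schwarz inequality for the second:
\[
\sum_{m\le m_1}D_m\lesssim\sum_{j,m}\sigma_j\nu_m\min(\eps^{1/2},\eps^{-1/4})+\sqrt{m_1}\,\lambda^{1/4}\Sigma\beta\lesssim\Sigma\beta\le\sqrt s\,\beta .
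\]
Since $s\le\beta^2$, the claim holds in all cases.

\emph{Step 3: chaining.} Let $m_0=\lceil\log_2J\rceil$. For $m\ge m_0$ let $\mathcal Y_m$ consist of the variables $Z(\varphi)$ and $Z(\widetilde\varphi)-Z(\varphi)$ with $\varphi\in\mathcal H_m$ and $\widetilde\varphi\in\mathcal H_{m+1}$. Let $\Xi$ be the least number such that $|Y|\le\Xi\,(2^m\Var Y)^{1/2}$ for all $m\ge m_0$ and all $Y\in\mathcal Y_m$. A union bound gives
\[
\PP(\Xi>t)\le\sum_m\exp\big(C2^m-t^22^{m-1}\big),
\]
so $\EE\Xi\lesssim1$.

The computation leading to \eqref{eq:crude} also gives $\Var Z(h_{m_0})\lesssim\sum_j\sigma_j^2/N_j\lesssim J^{-9}$. Therefore, for all $h\in\mathcal H(\lambda)$ simultaneously,
\[
|Z(h)|\le|Z(h_{m_0})|+\sum_{m\ge m_0}|Z(h_{m+1})-Z(h_m)|\lesssim\Xi\Big(J^{-4}+\sum_mD_m\Big)\lesssim\Xi\beta^2 .\qedhere
\]
\end{proof}

\end{document}
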